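\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\BT}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Non-convergence of the Allen--Cahn equation]{From one initial interface
to several limits: \\ non-convergence of the Allen--Cahn equation after fattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix $n\geq 2$ and a bounded open set $\Om\subset\R^n$, and write $\Gamma$ for
its boundary. For $\e>0$, the parabolic Allen--Cahn equation is
\begin{equation}\label{AC}
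P_\e u:=\del_t u-\Delta u+\e^{-2}f(u)=0
\quad\text{in }\R^n\times(0,\infty),\qquad f(u):=u^3-u .
\end{equation}
Let $u^\e$ be a solution which is initially positive in $\Om$ and negative
outside $\overline\Om$. As $\e$ tends to $0$, space separates into two regions,
in which $u^\e$ is close to $1$ and to $-1$, and the interface between them moves
by mean curvature. For smooth flows this is due to de Mottoni and Schatzman
\cite{dMS} and to X.~Chen \cite{Chen}.

Past singularities, the limit is described by the level set flow $\Gamma_t$ of
$\Gamma$ \cite{CGG,ES}. Evans, Soner and Souganidis \cite{ESS} proved that $u^\e$
converges to $\pm1$ away from $\Gamma_t$; see also \cite{BSS}. This determines
the limit as long as $\Gamma_t$ is thin. However, $\Gamma_t$ may \emph{fatten},
that is, acquire an interior, and then several weak flows issue from $\Gamma$.
The standard compact example is the figure eight of Evans and Spruck
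\cite[\S 8.2]{ES}, whose two lobes may either merge or separate. Ilmanen and
White \cite{IW} have shown that a smooth closed embedded surface in $\R^3$ may
also fatten.

Inside the fattened region, the general results are compactness theorems.
Ilmanen \cite{Ilm} proved that, along a subsequence, the energy measures converge
to a Brakke flow. Soner \cite{Soner} proved that, along a subsequence, $u^\e$
converges to $\pm1$ off a thin interface, and that the whole family converges
when the level set flow is thin.

\section{Statement of the problem}

For each $\e$ the solution of \eqref{AC} is unique, so one may hope that the
equation selects one of the weak flows. The question of what $u^\e$ does in a
fattened region goes back to \cite{ESS}; see also De Giorgi \cite{DG}. It takes
two forms, according to the choice of initial data.

In the first, the transition layer is present from the start. Let $d_\Gamma$ be
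the signed distance to $\Gamma$, positive in $\Om$. The \emph{canonical data} are
\begin{equation}\label{canon}
u^\e(x,0)=q\big(d_\Gamma(x)/\e\big),\qquad q(s):=\tanh (s/\sqrt2).
\end{equation}

\medskip
\noindent(P-1)\hspace{6mm}\parbox{105mm}{\em Given $\Gamma$, do the solutions with
canonical data converge as $\e\to0$, without extraction of a subsequence?}
\medskip

In the second, the datum does not depend on $\e$, and the equation generates the
layer.

\medskip
\noindent(P-2)\hspace{6mm}\parbox{105mm}{\em Let $\Gamma$ be a smooth closed
embedded hypersurface, and let $u_0$ vanish exactly on $\Gamma$, with
$\nabla u_0\neq0$ there. Do the solutions with $u^\e(\cdot,0)=u_0$ converge as
$\e\to0$?}
\medskip

We answer (P-1) negatively for a $C^\infty$ figure eight, and (P-2) negatively
for a smooth surface in $\R^3$ and generic data of class $C^1$.

\section{Definitions and preliminaries}

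\subsection{Figure eights}

A \emph{smooth disc} is a planar domain bounded by a smooth Jordan curve. If $V$
is a smooth disc, $V_t$ denotes its evolution by curve shortening. By the
theorems of Gage--Hamilton and Grayson \cite{GH,Gr}, $V_t$ is a smooth disc for
$t<|V|/2\pi$, and
\begin{equation}\label{area}
|V_t|=|V|-2\pi t .
\end{equation}
The flow preserves inclusion and disjointness. We use two consequences of the
Riemann mapping theorem. Every Jordan domain is exhausted by smooth discs. Every
compact connected planar set with connected complement has a basis of
neighborhoods made of smooth discs.

\begin{definition}
A \emph{figure eight} is a $C^\infty$ immersed closed curve $\Gamma\subset\R^2$
whose only self-intersection is one transversal double point, and whose two loops
bound disjoint Jordan domains $\Om_1,\Om_2$. We set $\Om:=\Om_1\cup\Om_2$, and
denote by $\theta\in(0,\pi)$ the common interior angle of the two lobes at the
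double point.
\end{definition}

We place the double point at the origin and let the $x_1$-axis bisect the angles
of the lobes. For $0<t<t_*:=\min_i|\Om_i|/2\pi$, the \emph{outer} and
\emph{inner} flows are
\[
\Om^+(t):=\bigcap_{V\supset\overline\Om}\overline{V_t},\qquad\qquad
\Om^-(t):=\bigcup_{\overline V\subset\Om}V_t ,
\]
where $V$ ranges over smooth discs of area larger than $2\pi t$. The lobes merge
in the first flow and separate in the second. We have $\Om^-(t)\subset\Om^+(t)$,
and \eqref{area} gives
\begin{equation}\label{areas}
|\Om^+(t)|=|\Om|-2\pi t,\qquad\qquad|\Om^-(t)|=|\Om|-4\pi t .
\end{equation}
Thus the fattened region $\Om^+(t)\setminus\Om^-(t)$ has area $2\pi t$.

\begin{definition}
A sequence $\e\to0$ \emph{selects the outer flow} if the solutions with canonical
data satisfy $u^\e(\cdot,t)\to 2\,\one_{\Om^+(t)}-1$ in $L^1_{\rm loc}(\R^2)$
along this sequence, for every $t\in(0,t_*)$. Selection of the inner flow is
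defined in the same way with $\Om^-(t)$.
\end{definition}

\subsection{Tame hypersurfaces}

Now let $\Gamma=\del\Om$ be a smooth closed embedded hypersurface of $\R^n$.
Denote by $F^+_t$ and $F^-_t$ the level set flows of $\overline\Om$ and of
$\R^n\setminus\Om$, so that $\Gamma_t=F_t^+\cap F_t^-$. Comparison with shrinking
spheres gives
\begin{equation}\label{spheres}
F^\pm_{t+s}\subset\big\{x:\ \operatorname{dist}(x,F_t^\pm)\leq\sqrt{2(n-1)s}\,\big\}.
\end{equation}

\begin{definition}\label{tame}
The hypersurface $\Gamma$ is \emph{tame}, with times $0<T<T'$, if the following
holds for some $c\in(0,1]$. On $[0,T)$ and on $(T,T']$, each of $F_t^\pm$ is a
closed domain whose boundary is a smooth closed hypersurface moving by mean
curvature. Moreover, this boundary has a regular tubular neighborhood of radius
$2c\sqrt{|t-T|}$.
\end{definition}

Fix an open ball $B\supset\overline\Om$. Let $X(\Gamma)$ be the set of
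$u_0\in C^1(\R^n;[-1,1])$ such that
\[
u_0>0\text{ in }\Om,\qquad u_0<0\text{ off }\overline\Om,\qquad
\nabla u_0\neq0\text{ on }\Gamma,\qquad u_0=-1\text{ off }B .
\]
For the $C^1$ distance, it is an open subset of the complete space of those
$u_0\in C^1(\R^n;[-1,1])$ which vanish on $\Gamma$ and equal $-1$ off $B$. Hence
$X(\Gamma)$ is a Baire space.

\subsection{Comparison}

All solutions of \eqref{AC} in this paper take values in $[-1,1]$. We use the
comparison principle for bounded continuous viscosity sub- and supersolutions. A
continuous function is a subsolution if, at every point, it is touched from below
by a smooth function $\tilde v$ with $P_\e\tilde v\leq0$ at that point. Since
$f'\geq-1$, any two solutions satisfy
\begin{equation}\label{dep}
|u-v|(\cdot,t)\leq e^{t/\e^2}\,e^{t\Delta}\,|u-v|(\cdot,0).
\end{equation}
In particular, if $n=2$, $\e=1$ and $|u-v|(\cdot,0)\leq\sigma$ in $B_R(x)$, then
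\begin{equation}\label{dep2}
|u-v|(x,t)\leq e^t\big(\sigma+2e^{-R^2/4t}\big).
\end{equation}
Finally, for both kinds of data, $u^\e(x,t)$ depends continuously on $\e>0$.

\section{Statement of the results}

Our first result answers (P-1).

\begin{theorem}\label{th1}
Let $\Gamma^0$ be a figure eight which coincides with $\{|x_1|=|x_2|\}$ near the
origin, and let $\e_j:=2^{-4^j}$. There are figure eights $\Gamma$, arbitrarily
close to $\Gamma^0$ in $C^\infty$, for which $(\e_{2j})$ selects the outer flow
and $(\e_{2j+1})$ selects the inner flow.

Consequently, for every $t\in(0,t_*)$, the family $u^\e(\cdot,t)$ has no limit in
$L^1_{\rm loc}$. For almost every $x\in\Om^+(t)\setminus\Om^-(t)$, every number
in $[-1,1]$ is a cluster value of $u^\e(x,t)$ as $\e\to0$.
\end{theorem}

The crossing in these examples is orthogonal. The next result shows that this is
necessary, and identifies the limit for every other angle.

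\begin{theorem}\label{th2}
Let $\Gamma$ be a figure eight. If $\theta>\pi/2$, every sequence $\e\to0$
selects the outer flow. If $\theta<\pi/2$, every sequence $\e\to0$ selects the
inner flow.
\end{theorem}

Concerning (P-2), we prove the following.

\begin{theorem}\label{th3}
Let $\Gamma\subset\R^n$ be tame, with times $T<T'$. For every $u_0$ in a residual
subset of $X(\Gamma)$ there are sequences $\e_k^\pm\to0$ such that the solutions
with datum $u_0$ satisfy
\[
u^{\e_k^\pm}\longrightarrow\pm1\quad\text{locally uniformly on }
\{(x,t):\ T<t\leq T',\ x\in\Gamma_t\}.
\]
\end{theorem}

\begin{corollary}\label{cor}
There are a smooth closed embedded surface $\Gamma\subset\R^3$ and times $T<T'$
with the following property. For every $u_0$ in a residual subset of $X(\Gamma)$
and every $t\in(T,T']$, the family $u^\e(\cdot,t)$ has no limit in
$L^1_{\rm loc}$. At every point of $\Gamma_t$, a set with nonempty interior, its
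cluster values fill $[-1,1]$.
\end{corollary}

\section{Comments}

\begin{enumerate}
\item To our knowledge, these are the first examples in which the sharp interface
limit of \eqref{AC} fails to exist for a fixed initial interface with canonical
data, or for a fixed initial datum. The closest work is that of Daniels-Holgate
\cite{DH}, who uses \eqref{AC} to construct weak flows lying inside a fattened
region. It is easy to obtain different limits if the initial interface is allowed
to move with $\e$. Here it does not move. Selection by added noise is studied in
\cite{DLN,SY}.

\item The mechanism behind Theorems \ref{th1} and \ref{th2} is the instability of
the saddle solution. This solution was found by Dang, Fife and Peletier
\cite{DFP}, and its instability was proved by Schatzman \cite{Sch}. A smooth curve
can only carry bumps whose height, at distance $\e$ from the double point, is
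smaller than every power of $\e$, if their signs are to alternate. We show that
such a bump is amplified before the much larger bumps lying further away are felt,
and that its effect then spreads from scale $\e$ to scale $1$.

\item Making a parameter see different structures along a lacunary sequence of
scales is a familiar device. It is used, for instance, in \cite{CCS} to show that
vanishing diffusivity need not select a solution of a transport equation.

\item Two cases remain open: (P-1) for a smooth closed \emph{embedded}
hypersurface, and (P-2) for data of class $C^2$. The curve of Theorem \ref{th1}
is immersed, and the data of Theorem \ref{th3} are only asserted to be $C^1$.
\end{enumerate}

Section \ref{s:bar} contains the barrier used in all three proofs. Sections
\ref{s:sad} and \ref{s:neck} treat the double point at scale $\e$ and at the
intermediate scales. The theorems are proved in Sections \ref{s:eight} and
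\ref{s:smooth}.

\section{Barriers built from the one-dimensional profile}\label{s:bar}

The profile satisfies $q''=f(q)$ and $\sqrt2\,q'=1-q^2$, so that
$f'(q)=2-3\sqrt2\,q'$. Hence, for $0\leq\beta\leq1/3$,
\begin{equation}\label{floor}
f(q-\beta)-f(q)=-\beta f'(q)+3q\beta^2-\beta^3\leq-\beta+5\beta q' .
\end{equation}
The next barrier combines the shifted profile of Fife and McLeod \cite{FM} with
the truncated distance function of \cite{Chen,ESS}. We need to know how it
depends on the geometry.

\begin{proposition}\label{bar}
There is $C_0=C_0(n)$ with the following property. Let $F_t$, $t\in[a,b]$, be
closed domains whose boundaries are smooth closed hypersurfaces moving by mean
curvature. Let $d$ be the signed distance to $\del F_t$, positive inside. Assume
that $\del F_t$ has a regular tubular neighborhood of radius $2\rho(t)$, where
$\rho>0$ is smooth and $|\rho\rho'|\leq1$. Let $K\geq7$ satisfy
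\[
m:=C_0\,e^{-K}\int_a^b\rho^{-2}\,dt\leq\frac1{12}.
\]
If $u$ solves \eqref{AC} and $u(\cdot,a)\geq3/4$ on $\{d(\cdot,a)\geq-K\e\}$, then
\begin{equation}\label{barest}
u\geq q\Big(K-4+\frac{\min(d,0)}\e\Big)-\frac14e^{-(t-a)/\e^2}-m
\qquad\text{in }\R^n\times[a,b].
\end{equation}
In particular, $u\geq3/4$ wherever $d\geq-(K-7)\e$ and $t\geq a+\e^2$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ with $0\leq\chi'\leq1$, such that $\chi(s)=s$ for
$s\leq1/2$ and $\chi$ is constant for $s\geq1$. Set $\zeta:=\rho\,\chi(d/\rho)$.
Define $\beta(t)$ and $h(t)$ by
\[
\beta'+\e^{-2}\beta=C_0e^{-K}\rho^{-2},\quad\beta(a)=\tfrac14,\qquad\quad
h'=-5\e^{-2}\beta,\quad h(a)=K-2 .
\]
Then $0<\beta\leq\frac14e^{-(t-a)/\e^2}+m\leq\frac13$. Also
$\int_a^b\e^{-2}\beta\leq\frac14+m\leq\frac13$, so $h\geq K-4$. We claim that
\[
v:=q(z)-\beta,\qquad z:=\zeta/\e+h,
\]
is a subsolution. Where $\zeta$ is smooth, \eqref{floor} gives
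\begin{equation}\label{Pv}
P_\e v\leq E-C_0e^{-K}\rho^{-2},\qquad
E:=\frac{q'(z)}{\e}(\del_t\zeta-\Delta\zeta)
+\frac{q''(z)}{\e^2}(1-|\nabla\zeta|^2).
\end{equation}

In the tubular neighborhood, if $\kappa_i$ are the principal curvatures at the
nearest point of $\del F_t$, then
\begin{equation}\label{dist}
\del_td-\Delta d=\sum_i\frac{\kappa_i^2\,d}{1-\kappa_id},\qquad
|\kappa_i|\leq\frac1{2\rho}.
\end{equation}
On $\{d\geq0\}$ the function $\zeta$ is smooth, and the truncation only acts where
$\zeta\geq\rho/2$. Therefore
\[
|\del_t\zeta-\Delta\zeta|\leq C\zeta\rho^{-2},\qquad
0\leq1-|\nabla\zeta|^2\leq4\zeta^2\rho^{-2}\qquad\text{on }\{d\geq0\}.
\]
Since $q'(z)+|q''(z)|\leq Ce^{-z}$ for $z\geq0$, we find on this set
\[
E\leq Ce^{-h}e^{-\zeta/\e}\big(\zeta/\e+\zeta^2/\e^2\big)\rho^{-2}
\leq C_0e^{-K}\rho^{-2},
\]
for a suitable $C_0(n)$.

Next suppose $d(x_0,t_0)<0$, and let $y_0$ be a point of $\del F_{t_0}$ nearest to
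$x_0$. The function
\[
\tilde d(x,t):=d(x-x_0+y_0,t)-|x_0-y_0|
\]
is smooth near $(x_0,t_0)$. It touches $d$ from below at that point, because $d$
is $1$-Lipschitz in $x$. There, $|\nabla\tilde d|=1$ and, by \eqref{dist},
$\del_t\tilde d=\Delta\tilde d$. So $q(\tilde d/\e+h)-\beta$ touches $v$ from
below and satisfies \eqref{Pv} with $E=0$ at $(x_0,t_0)$. The claim follows.

At time $a$ we have $v\leq3/4$ everywhere, and $v\leq q(-2)-\frac14<-1$ where
$d<-K\e$. Thus $v\leq u$ initially, and comparison gives \eqref{barest}. The last
assertion holds because $q(3)-\frac1{4e}-\frac1{12}>\frac34$.
\end{proof}

Taking $\rho$ constant and $K=\delta/\e$, we recover the classical convergence
statement.

\begin{corollary}\label{smooth}
Let $F_t$, $t\in[0,b]$, be a fixed smooth flow as above, and let $\delta>0$ and
$0<b'\leq b$. If $u^\e(\cdot,0)\geq3/4$ on the $\delta$-neighborhood of $F_0$,
then $u^\e\to1$ on $\{x\in F_t,\ b'\leq t\leq b\}$ as $\e\to0$. The convergence
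is uniform in $(x,t)$ and in the solutions $u^\e$.
\end{corollary}

\begin{corollary}\label{ball}
There is $L_0=L_0(n)\geq1$ such that, if $R\geq L_0\e$ and $u(\cdot,0)\geq3/4$ on
$B_R(x)$, then $u(\cdot,t)\geq3/4$ on $B_{R/2}(x)$ for $\e^2\leq t\leq R^2/8n$.
\end{corollary}

\begin{proof}
Let $F_t$ be the shrinking ball of initial radius $3R/4$. Its radius exceeds $R/2$
up to time $R^2/8n$. Apply Proposition \ref{bar} with $\rho=R/8$ and $K=R/4\e$,
noting that $\int\rho^{-2}\,dt=8/n$.
\end{proof}

\section{Escape from the saddle solution}\label{s:sad}

In this section $n=2$ and $\e=1$. Set
\[
y_1:=\frac{x_1+x_2}{\sqrt2},\qquad y_2:=\frac{x_1-x_2}{\sqrt2},\qquad
Q:=\{y_1>0,\ y_2>0\}.
\]
Let $d_\times$ be the signed distance to the cross $\{y_1y_2=0\}$, positive in
$Q\cup(-Q)$. We also introduce the double wedge and the bow ties
\[
W:=\{|x_2|\leq|x_1|/2\},\qquad\BT_1(a,r):=B_a\cup(W\cap B_r).
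\]
The image of $\BT_1(a,r)$ under the exchange of $x_1$ and $x_2$ is denoted by
$\BT_2(a,r)$.

An entire solution of $\Delta v=f(v)$ is \emph{stable} if
$\int|\nabla\psi|^2+f'(v)\psi^2\geq0$ for all $\psi\in C_c^\infty(\R^2)$. We use
the following known classification \cite{BCN,GG,FSV}:
\begin{equation}\label{class}
\text{\em a bounded stable solution in $\R^2$ is $\pm1$ or $q(e\cdot x+c)$,
with $|e|=1$, $c\in\R$.}
\end{equation}

Let $S$ be the solution of \eqref{AC} with datum $q(d_\times)$, and set
$\ell:=q(y_1/\sqrt2)\,q(y_2/\sqrt2)$.

\begin{lemma}\label{saddle}
We have $S(\cdot,t)\geq\ell$ in $Q\cup(-Q)$ for all $t\geq0$. As $t\to\infty$,
$S(\cdot,t)$ converges locally uniformly to an unstable stationary solution $s$.
\end{lemma}

\begin{proof}
By uniqueness $S$ is odd in $y_1$ and in $y_2$, so it solves the Dirichlet problem
in $Q$. Its datum there is $\min(q(y_1),q(y_2))$, a stationary supersolution.
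Hence $S$ is nonincreasing in time in $Q$. By parabolic estimates it converges
locally uniformly in $\R^2$ to a stationary solution $s$.

Write $\ell=\alpha_1\alpha_2$ with $\alpha_i=q(y_i/\sqrt2)$. In $Q$ we have
\[
\Delta\ell-f(\ell)=\alpha_1\alpha_2
\Big(\frac{\alpha_1^2+\alpha_2^2}2-\alpha_1^2\alpha_2^2\Big)\geq0
\]
and $\ell\leq S(\cdot,0)$. Thus $S\geq\ell$ in $Q$, and in $-Q$ by symmetry. So
$s$ is positive in $Q$ and vanishes on two crossing lines. It is unstable by
\eqref{class}.
\end{proof}

What matters in the next result is that the time is logarithmic in $\eta$.

\begin{proposition}\label{escape}
Given $L>0$ and an open ball $D\subset\R^2$, there is $C\geq2$ with the following
property. If $0<\eta\leq1/2$ and $U$ is a solution with
$U(\cdot,0)\geq q(d_\times)+\eta\one_D$, then
\[
U(\cdot,t)\geq7/8\quad\text{on }B_L\cup W,\qquad\text{for all }t\geq C\log(1/\eta).
\]
\end{proposition}

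\begin{proof}
Increasing $L$, we may assume that $\ell\geq7/8$ on $W\setminus B_L$. Since
$U\geq S$, Lemma \ref{saddle} shows that only $B_L$ has to be considered. No
constant below depends on $\eta$ or on $U$.

\smallskip\noindent{\bf Step 1.}
Since $s$ is unstable, there are $R,\mu>0$ and a first Dirichlet eigenfunction
$\phi$ of $B_R$ such that
\[
-\Delta\phi+f'(s)\phi=-3\mu\phi,\qquad0<\phi\leq1\quad\text{in }B_R .
\]
Extend $\phi$ by $0$. Choose $t_0>0$ such that $|f'(S)-f'(s)|\leq\mu$ in $B_R$ for
$t\geq t_0$. Choose $a_0\in(0,1)$ with $4a_0\leq\mu$ and $s+a_0\phi\leq1$. If
$0\leq a(t)\leq a_0$, then
\begin{equation}\label{sub}
P_1(S+a\phi)\leq(a'-3\mu a+\mu a+4a_0a)\phi\leq(a'-\mu a)\phi
\qquad\text{in }B_R\times[t_0,\infty).
\end{equation}
Because $f'\leq2$ on $[-1,1]$, we have
\[
(U-S)(\cdot,t_0)\geq e^{-2t_0}e^{t_0\Delta}(\eta\one_D)\geq c\eta
\qquad\text{in }B_R,
\]
for some $c\in(0,a_0)$. Apply \eqref{sub} with
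$a(t)=\min(a_0,c\eta e^{\mu(t-t_0)})$, and use $U\geq S$ outside $B_R$. This gives
\begin{equation}\label{grown}
U\geq S+a_0\phi\qquad\text{for }t\geq t_0+\mu^{-1}\log(a_0/c\eta).
\end{equation}

\smallskip\noindent{\bf Step 2.}
The computation \eqref{sub} also shows that $s+a_0\phi$ is a stationary
subsolution in $\R^2$. It is not a solution. The solution $V$ with this datum
therefore increases strictly in time, and converges locally uniformly to a
stationary solution $V_\infty$ with $s+a_0\phi<V_\infty\leq1$.

We claim that $V_\infty$ is stable. Otherwise, $-\Delta+f'(V_\infty)$ has a
positive Dirichlet eigenfunction $\psi$ with negative eigenvalue in some ball.
Extend $\psi$ by $0$. For small $\lambda>0$, the function $V_\infty-\lambda\psi$
is a stationary supersolution lying above $s+a_0\phi$. It then lies above $V$ at
all times, hence above $V_\infty$, which is impossible.

Now $V_\infty\geq s$, and $s\to1$ at both ends of the $x_1$-axis by Lemma
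\ref{saddle}. So \eqref{class} forces $V_\infty\equiv1$. Fix $t_1$ such that
$V(\cdot,t_1)\geq15/16$ on $B_L$.

\smallskip\noindent{\bf Step 3.}
The functions $\min(1,S(\cdot,t)+a_0\phi)$ converge locally uniformly to
$s+a_0\phi$. By \eqref{dep2}, for all $t$ larger than some $t_2$, the solution
with this datum is at least $7/8$ on $B_L$ at time $t_1$. By comparison,
$U(\cdot,t+t_1)\geq7/8$ on $B_L$ whenever $t\geq t_2$ and $t$ is as in
\eqref{grown}.
\end{proof}

\section{Opening the neck}\label{s:neck}

We keep $n=2$ and restore the parameter $\e$. We first show that a neck between
two wedges keeps widening once its width is a large multiple of $\e$. Set
$\gamma:=10^{-3}$.

\begin{proposition}\label{neck}
There is $L_1\geq L_0$ with the following property. Let $u$ solve \eqref{AC}, with
$u(\cdot,0)\geq3/4$ on $\BT_1(50L_1\e,r)$. Set
\[
\rho_k:=2^kL_1\e,\qquad t_k:=\rho_k^2-\rho_0^2 .
\]
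If $200\rho_k\leq r$, then $u(\cdot,t_k)\geq3/4$ on the $\gamma\rho_k$-neighborhood
of $[-r/4,r/4]\times\{0\}$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $W':=\{|x_2|\leq|x_1|/4\}$. We claim that
\begin{equation}\label{supply}
u(\cdot,t_k)\geq3/4\quad\text{on }W'\cap\{32\rho_k\leq|x|\leq r/2\}.
\end{equation}
For $k=0$ this is part of the hypothesis. Let $k\geq1$ and let $x$ be in this set.
The ball of center $x$ and radius $R=|x|/8$ lies in $W\cap B_r$. Moreover
$R\geq L_0\e$ and $\e^2\leq t_k\leq\rho_k^2\leq R^2/16$. So Corollary \ref{ball}
applies.

\smallskip\noindent{\bf Step 2.}
We construct one curve shortening flow, to be used at every scale. Set
\[
A:=\{|x_1|\leq40,\ |x_2|\leq\gamma(1+x_1^2)\},\qquad
A':=A\cup\big(W'\cap\{32\leq|x|\leq100\}\big).
\]
For $0\leq t\leq3$, set
\[
g(x_1,t):=\gamma\Big(\frac12+\frac{2t}3+\frac{3x_1^2}4\Big),\qquad
N_t:=\{|x_1|\leq80,\ |x_2|\leq g(x_1,t)\}.
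\]
The union of $N_0$ and the closed balls of radius $10$ centered at $(\pm80,0)$ is
compact and connected, has connected complement, and lies in the interior of $A'$.
Choose a smooth disc $G$ containing this union, with $\overline G$ in the interior
of $A'$. The flow $G_t$ exists beyond $t=3$ and contains the balls of radius
$\sqrt{100-2t}$ centered at $(\pm80,0)$.

We claim that $N_t\subset G_t$ for $t\leq3$. If not, consider a point of
$N_t\cap\del G_t$ at the first time when there is one. It does not lie on the
vertical sides of $N_t$, because $g\leq5<\sqrt{94}$. Suppose it lies on the upper
side, the lower side being similar. Near that point $\del G_t$ is a graph
$x_2=\varphi(x_1,t)$ touching $g$ from above. As $|\del_1g|\leq0.12$, we obtain
at the point of contact
\[
\frac{2\gamma}3=\del_tg\geq\del_t\varphi
=\frac{\del_1^2\varphi}{1+(\del_1\varphi)^2}
\geq\frac{3\gamma/2}{1+(\del_1g)^2}>\gamma .
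\]
This contradiction proves the claim. Since
$2A=\{|x_1|\leq80,\ |x_2|\leq\gamma(2+x_1^2/2)\}$, it follows that
$2A\subset N_3\subset G_3$.

\smallskip\noindent{\bf Step 3.}
By Corollary \ref{smooth} and parabolic scaling, there is $L_1\geq L_0$ such that,
for every $\rho\geq L_1\e$ and every $t\geq0$,
\[
u(\cdot,t)\geq3/4\text{ on }\rho A'\quad\Longrightarrow\quad
u(\cdot,t+3\rho^2)\geq3/4\text{ on }2\rho A .
\]
We have $\rho_0A\subset B_{50L_1\e}$ and $t_{k+1}-t_k=3\rho_k^2$. Using
\eqref{supply}, we conclude by induction that $u(\cdot,t_k)\geq3/4$ on $\rho_kA$
as long as $200\rho_k\leq r$. The set $\rho_kA$ and the set in \eqref{supply}
together cover the required neighborhood.
\end{proof}

From now on $L:=50L_1$. We deduce that the limit is decided near the double point.

\begin{proposition}\label{select}
Let $\Gamma$ be a figure eight, let $u^\e$ have canonical data, and set
$U^\e(x,t):=u^\e(\e x,\e^2t)$. There is $R_0$, depending on $\Gamma$, with the
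following property. Along a sequence $\e\to0$, let $\tau_\e\geq1$ satisfy
$\e^2\tau_\e\to0$, and let $R_\e\geq R_0\sqrt{\tau_\e}$.
\begin{itemize}
\item[(i)] If $\theta\geq\pi/2$ and $U^\e(\cdot,\tau_\e)\geq3/4$ on
$\BT_1(L,R_\e)$, the sequence selects the outer flow.
\item[(ii)] If $\theta\leq\pi/2$ and $U^\e(\cdot,\tau_\e)\leq-3/4$ on
$\BT_2(L,R_\e)$, the sequence selects the inner flow.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $t\in(0,t_*)$. Apply Corollary \ref{smooth} to the discs defining $\Om^-(t)$
and to the complements of those defining $\Om^+(t)$. This gives, pointwise,
\begin{equation}\label{base}
u^\e(\cdot,t)\to1\text{ on }\Om^-(t),\qquad
u^\e(\cdot,t)\to-1\text{ off }\Om^+(t).
\end{equation}

\smallskip\noindent{\bf Step 1.}
Assume (i). Since $\arctan\frac12+\arcsin\frac18<\frac\pi4\leq\frac\theta2$, there
are $r,c>0$ such that $d_\Gamma\geq c|x|$ on $B_{|x|/8}(x)$ for all
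$x\in W\cap B_r$. If $R_0\geq32$ is large and $|x|\geq R_\e\e$, Corollary
\ref{ball} applies to this ball at time $\e^2\tau_\e$. Therefore
\[
u^\e(\cdot,\e^2\tau_\e)\geq3/4\quad\text{on }\BT_1(L\e,r).
\]
Given $0<\sigma\leq r/200$, apply Proposition \ref{neck} from this time on, with
$k$ such that $\sigma/2<\rho_k\leq\sigma$. For small $\e$ we obtain a time
$s_\e\in[\e^2,2\sigma^2]$ such that
\begin{equation}\label{segment}
u^\e(\cdot,s_\e)\geq3/4\quad\text{on the $(\gamma\sigma/2)$-neighborhood of }
I:=[-r/4,r/4]\times\{0\}.
\end{equation}
Note that $I\setminus\{0\}\subset\Om$.

Under (ii), the same argument applies to $-u^\e$ with the coordinates exchanged.
It gives \eqref{segment} for $-u^\e$ and a vertical segment $I$ with
$I\cap\overline\Om=\{0\}$.

\smallskip\noindent{\bf Step 2.}
We prove (i). Choose smooth discs $V^i$ with $\overline{V^i}\subset\Om_i$ and
$|V^i|>2\pi t$, each containing one endpoint of $I$. Take $\sigma$ small, with
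$2\sigma^2<t$. By Corollary \ref{ball}, $u^\e\geq3/4$ on a fixed neighborhood of
$\overline{V^1}\cup\overline{V^2}$ during $[\e^2,2\sigma^2]$.

Let $I'\subset I$ be the segment through $0$ which joins $\overline{V^1}$ to
$\overline{V^2}$ and meets them only at its endpoints. The set
$\overline{V^1}\cup I'\cup\overline{V^2}$ is connected and has connected
complement. By \eqref{segment}, it lies in a smooth disc $G$, independent of $\e$,
such that $u^\e(\cdot,s_\e)\geq3/4$ on a fixed neighborhood of $\overline G$.

By Corollary \ref{smooth}, $u^\e(\cdot,t)\to1$ uniformly on the sets
$H_\e:=G_{t-s_\e}$. These are uniformly bounded, and
$|H_\e|\geq|V^1|+|V^2|-2\pi t$. By \eqref{base},
$|H_\e\setminus\Om^+(t)|\to0$. Hence, by \eqref{areas},
\[
\limsup_{\e\to0}|\Om^+(t)\setminus H_\e|\leq|\Om|-|V^1|-|V^2| .
\]
The right-hand side can be made arbitrarily small. So $u^\e(\cdot,t)\to1$ in
$L^1(\Om^+(t))$, which together with \eqref{base} proves (i).

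\smallskip\noindent{\bf Step 3.}
We prove (ii). Choose a smooth disc $V\supset\overline\Om$ whose closure misses
the endpoints of the vertical segment $I$. Take $\sigma$ small, with
$2\sigma^2<t$. By Corollary \ref{ball}, $u^\e\leq-3/4$ on a fixed neighborhood of
$\R^2\setminus V$ during $[\e^2,2\sigma^2]$.

The component of $I\cap V$ containing $0$ cuts $V$ into two Jordan domains. The
lobes do not meet $I$ and approach $0$ from opposite sides, so each of these
domains contains one lobe. Exhaust the two domains by smooth discs. By Step 1, we
find smooth discs $G^1,G^2\subset V$, independent of $\e$, with disjoint closures
and $|G^i|>2\pi t$, such that $u^\e(\cdot,s_\e)\leq-3/4$ on a fixed neighborhood
of $\R^2\setminus(G^1\cup G^2)$.

By Corollary \ref{smooth}, $u^\e(\cdot,t)\to-1$ uniformly off
$H_\e:=G^1_{t-s_\e}\cup G^2_{t-s_\e}$. We have $|H_\e|\leq|V|-4\pi(t-s_\e)$, and
$|\Om^-(t)\setminus H_\e|\to0$ by \eqref{base}. Hence, by \eqref{areas},
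\[
\limsup_{\e\to0}|H_\e\setminus\Om^-(t)|\leq|V|-|\Om|+8\pi\sigma^2 .
\]
Again the right-hand side can be made arbitrarily small, and (ii) follows.
\end{proof}

\section{The figure eight}\label{s:eight}

\subsection{The proof of Theorem \ref{th1}}

Fix $b\in C_c^\infty((1,3))$ with $0\leq b\leq1$ and $b=1$ on $[3/2,5/2]$. Note
that $\e_{j+1}=\e_j^4$, and set $\eta_j:=\exp(-\e_j^{-1/2})$. We obtain $\Gamma$
from $\Gamma^0$ by replacing an initial segment of the ray $\{y_2=0,\ y_1\geq0\}$
by the graph
\begin{equation}\label{curve}
y_2=-\sum_{j\geq j_0}(-1)^j\,\e_j\,\eta_j\,b(y_1/\e_j).
\end{equation}
The terms have disjoint supports, and $\sum_j\e_j^{1-k}\eta_j<\infty$ for every
$k$. So the sum is smooth, vanishes to infinite order at $0$, and tends to $0$ in
$C^\infty$ as $j_0\to\infty$. For large $j_0$, $\Gamma$ is thus a figure eight
with $\theta=\pi/2$, as close to $\Gamma^0$ as we wish. The even bumps enlarge
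$\Om$ and the odd bumps enlarge its complement.

Let $j$ be large and even. Write $\e=\e_j$, $\eta=\eta_j$ and
\[
R:=\e_{j-1}/\e_j=\e^{-3/4}.
\]
Let $\hat\Gamma$ be the cross carrying the single bump $y_2=-\eta\,b(y_1)$. Let
$\hat d$ be its signed distance function, positive on the side containing
$Q\cup(-Q)$. Let $\hat U$ be the solution of $P_1\hat U=0$ with datum $q(\hat d)$.

\smallskip\noindent{\bf Step 1.}
The signed distance is monotone under inclusion of domains, so
$\hat d\geq d_\times$. Let $D$ be the ball of radius $1/8$ centered at
$(y_1,y_2)=(2,0)$. Since $\eta\leq1/8$, we have $d_\times=y_2$ and
$\hat d=y_2+\eta$ in $D$. As $q'\geq1/2$ on $[-1/4,1/4]$,
\[
q(\hat d)\geq q(d_\times)+\tfrac12\eta\one_D .
\]
Proposition \ref{escape} gives a constant $C$, independent of $j$, such that
\begin{equation}\label{hatU}
\hat U(\cdot,\tau)\geq7/8\text{ on }B_L\cup W,\qquad
\tau:=C\log(2/\eta)\leq2C\e^{-1/2}.
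\end{equation}

\smallskip\noindent{\bf Step 2.}
We show that the rest of $\Gamma$ has not yet been felt at time $\tau$. In the
dilated curve $\Gamma/\e$, the bumps of index less than $j$ lie outside $B_R$, and
so does the part of $\Gamma^0/\e$ which differs from the cross. The bumps of index
greater than $j$ have height at most $\eta_{j+1}=\exp(-\e^{-2})$.

Both $\Gamma/\e$ and $\hat\Gamma$ contain the origin. So the distance from a point
of $B_{R/2}$ to either curve is attained in $B_R$. It follows that the data of
$U^\e$ and $\hat U$ differ by at most $2\eta_{j+1}$ in $B_{R/2}$. By \eqref{dep2},
\[
\sup_{B_{R/4}}|U^\e-\hat U|(\cdot,\tau)
\leq2e^{\tau}\big(\eta_{j+1}+e^{-R^2/64\tau}\big)
\leq2e^{2C\e^{-1/2}}\Big(e^{-\e^{-2}}+e^{-\e^{-1}/128C}\Big),
\]
which tends to $0$. With \eqref{hatU}, this gives $U^\e(\cdot,\tau)\geq3/4$ on
$\BT_1(L,R/4)$ for large even $j$.

\smallskip\noindent{\bf Step 3.}
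We have $\e^2\tau\to0$ and $R/\sqrt\tau\to\infty$. By Proposition
\ref{select}(i), the even terms select the outer flow.

For odd $j$, apply Steps 1 and 2 to $-U^\e$ composed with the reflection
$y_2\mapsto-y_2$, which exchanges $x_1$ and $x_2$. This operation preserves
$q(d_\times)$ and reverses the sign of every bump. We obtain
$U^\e(\cdot,\tau)\leq-3/4$ on $\BT_2(L,R/4)$. By Proposition \ref{select}(ii), the
odd terms select the inner flow.

Finally, fix $t\in(0,t_*)$ and pass to subsequences converging almost everywhere.
For almost every $x\in\Om^+(t)\setminus\Om^-(t)$, both $1$ and $-1$ are cluster
values of $u^\e(x,t)$. By continuity in $\e$, so is every intermediate value.
\hfill$\Box$

\subsection{The proof of Theorem \ref{th2}}

Assume $\theta>\pi/2$. Let $d_\theta$ be the signed distance to the pair of tangent
lines of $\Gamma$ at $0$, positive on the side of the lobes. Then
$d_\Gamma(\e\,\cdot)/\e\to d_\theta$ locally uniformly. Moreover
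$d_\theta\geq d_\times$, with strict inequality on the $x_1$-axis away from $0$.
So Proposition \ref{escape} applies to the solution $\hat U$ of $P_1\hat U=0$ with
datum $q(d_\theta)$. It gives a fixed $\tau\geq1$ such that
$\hat U(\cdot,\tau)\geq7/8$ on $B_L\cup W$.

By \eqref{dep2}, $U^\e(\cdot,\tau)\to\hat U(\cdot,\tau)$ locally uniformly. Hence
$U^\e(\cdot,\tau)\geq3/4$ on $\BT_1(L,R_0\sqrt\tau)$ for all small $\e$, and
Proposition \ref{select}(i) applies. If $\theta<\pi/2$, we argue with $-U^\e$,
exchange the coordinates, and use Proposition \ref{select}(ii). \hfill$\Box$

\section{Smooth hypersurfaces}\label{s:smooth}

\subsection{Data with a kink}

A kink of the datum along $\Gamma$ displaces the generated layer by a distance of
order $\e\sqrt{\log(1/\e)}$. Proposition \ref{bar} is precise enough to carry such
a displacement through the singular time.

Let $\Gamma$ be tame and $u_0\in X(\Gamma)$. Fix a smooth cutoff function
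$0\leq\omega\leq1$, equal to $1$ near $\Gamma$, and supported in the part of a
tubular neighborhood of $\Gamma$ where $|u_0|<1/2$.

\begin{proposition}\label{kink}
For every small $a>0$, the solutions with datum $u_0\pm a\,\omega\,|d_\Gamma|$
converge to $\pm1$ as $\e\to0$, uniformly on
$\{x\in F_t^\pm,\ T+\delta\leq t\leq T'\}$, for every $\delta>0$.
\end{proposition}

\begin{proof}
We treat the upper sign and write $F_t=F_t^+$. For the lower sign, replace $u^\e$,
$u_0$ and $d_\Gamma$ by their negatives. Let
$\tilde u_0:=u_0+a\omega|d_\Gamma|$, with $a$ so small that $|\tilde u_0|\leq1$.
Set $z(\cdot,t):=e^{t\Delta}\tilde u_0$.

\smallskip\noindent{\bf Step 1.}
We claim that there is $\kappa\in(0,1)$ such that, for small $t$,
\begin{equation}\label{heat}
z(\cdot,t)\geq\kappa\sqrt t\qquad\text{on }\{d_\Gamma\geq-\kappa\sqrt t\}.
\end{equation}
Since $\nabla u_0$ is bounded and uniformly continuous,
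$e^{t\Delta}u_0=u_0+o(\sqrt t)$ uniformly. Where $d_\Gamma\geq\sqrt t$ we have
$u_0\geq c_0\sqrt t$, and the claim holds there if $\kappa<c_0$.

If $|d_\Gamma(x)|\leq\sqrt t$, then $\omega|d_\Gamma|\geq\sqrt t$ on the ball of
radius $\sqrt t$ centered at $x+3\sqrt t\,\nabla d_\Gamma(x)$. Hence
$e^{t\Delta}(\omega|d_\Gamma|)(x)\geq c_1\sqrt t$, with $c_1=c_1(n)>0$. So, where
$-\kappa\sqrt t\leq d_\Gamma\leq\sqrt t$,
\[
z\geq\big(ac_1-\kappa\|\nabla u_0\|_\infty-o(1)\big)\sqrt t .
\]
This proves \eqref{heat} for small $\kappa$.

\smallskip\noindent{\bf Step 2.}
We use the generation subsolution of \cite{Chen,AHM}, with the heat flow in place
of the initial datum; compare \cite{HLR}. The solution of $Y_\tau=-f(Y)$,
$Y(0,\xi)=\xi$, is
\[
Y(\tau,\xi)=\frac{\xi e^\tau}{\sqrt{1+\xi^2(e^{2\tau}-1)}} .
\]
It satisfies $Y_\xi>0$ and $|Y_{\xi\xi}|\leq\frac32e^\tau Y_\xi$. Let
$\Lambda:=\frac32\|\nabla\tilde u_0\|_\infty^2$ and
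\[
w:=Y\big(t/\e^2,\ z-\Lambda\e^2(e^{t/\e^2}-1)\big).
\]
Then $w(\cdot,0)=\tilde u_0$ and
\[
P_\e w=-\Lambda e^{t/\e^2}Y_\xi-Y_{\xi\xi}|\nabla z|^2\leq0 .
\]
Hence $u^\e\geq w$. Set
\[
t_\e:=\e^2\log(1/\e),\qquad K:=\kappa\sqrt{\log(1/\e)} .
\]
At time $t_\e$ we have $e^{t/\e^2}=1/\e$. By \eqref{heat}, the second argument of
$Y$ is then at least $(K-\Lambda)\e$ on $\{d_\Gamma\geq-K\e\}$. Since
$K\to\infty$, we get $u^\e(\cdot,t_\e)\geq3/4$ on this set for small $\e$. The
smooth flow moves by $O(t_\e)=o(\e)$ during $[0,t_\e]$. So
$u^\e(\cdot,t_\e)\geq3/4$ on the $(K-1)\e$-neighborhood of $F_{t_\e}$.

\smallskip\noindent{\bf Step 3.}
Let $\rho(t):=c\sqrt{|t-T|}$, with $c$ as in Definition \ref{tame}, and let
$r:=K\e/(16\sqrt n)$. Then $|\rho\rho'|\leq1$, and
\begin{equation}\label{small}
e^{-K/8}\int_{[0,T']\setminus(T-r^2,T+r^2)}\rho^{-2}\,dt
\leq Ce^{-K/8}\log(1/\e)\longrightarrow0 .
\end{equation}
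So Proposition \ref{bar} applies on $[t_\e,T-r^2]$, with $K-1$ in place of $K$.
It shows that $u^\e(\cdot,T-r^2)\geq3/4$ on the $(K\e/2)$-neighborhood of
$F_{T-r^2}$.

To cross the singular time, apply Corollary \ref{ball} to the balls of radius
$R=K\e/2$ centered at the points of $F_{T-r^2}$. Since
$\e^2\leq2r^2\leq R^2/8n$, we find $u^\e(\cdot,T+r^2)\geq3/4$ on the
$(K\e/4)$-neighborhood of $F_{T-r^2}$. By \eqref{spheres}, $F_{T+r^2}$ lies within
distance $2\sqrt{n-1}\,r<K\e/8$ of $F_{T-r^2}$. Therefore
$u^\e(\cdot,T+r^2)\geq3/4$ on the $(K\e/8)$-neighborhood of $F_{T+r^2}$.

Finally, apply Proposition \ref{bar} on $[T+r^2,T']$, with $K/8$ in place of $K$.
The conclusion follows from \eqref{barest} and \eqref{small}.
\end{proof}

\subsection{The proof of Theorem \ref{th3}}

The sets $Z_k:=\{(x,t):\ T+1/k\leq t\leq T',\ x\in\Gamma_t\}$ are compact. Let
$X_k^\pm$ be the set of $u_0\in X(\Gamma)$ for which there is $\e\in(0,1/k)$ with
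\begin{equation}\label{open}
\pm u^\e>1-1/k\qquad\text{on }Z_k .
\end{equation}
By \eqref{dep}, $X_k^\pm$ is open. We show that it is dense.

Let $u_0\in X(\Gamma)$ and let $a>0$ be small. Since $\Gamma_t\subset F_t^\pm$,
Proposition \ref{kink} gives $\e<1/k$ such that \eqref{open} holds for the datum
$u_0\pm a\omega|d_\Gamma|$. Consider the $C^1$ functions
\[
u_{0,\delta}:=u_0\pm a\,\omega\Big(\sqrt{d_\Gamma^2+\delta^2}-\delta\Big),
\qquad\delta>0 .
\]
They vanish on $\Gamma$, and $\|u_{0,\delta}-u_0\|_{C^1}\leq Ca$ with $C$
independent of $a$ and $\delta$. So they belong to $X(\Gamma)$ if $a$ is small. As
$\delta\to0$ they converge uniformly to $u_0\pm a\omega|d_\Gamma|$. By
\eqref{dep}, with $\e$ fixed, $u_{0,\delta}\in X_k^\pm$ for small $\delta$. This
proves density.

The set $\bigcap_k(X_k^+\cap X_k^-)$ is therefore residual. Its elements have the
required property. \hfill$\Box$

\subsection{The proof of Corollary \ref{cor}}

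We use the following results.
\begin{itemize}
\item[(a)] Ilmanen and White \cite[Theorem 1.1 and \S4]{IW} construct a smooth
closed embedded surface $\Gamma\subset\R^3$ whose flow has exactly one singular
point $(0,T)$ at its first singular time, and which fattens at time $T$. The
tangent flow at $(0,T)$ is unique and has multiplicity one. It is given by a
smooth embedded shrinker, smoothly asymptotic to a cone $\mathcal C$ which is
smooth away from its vertex.
\item[(b)] By Chodosh and Schulze \cite{CS}, the time $T$ slice $M$ of this flow
is smooth and embedded away from $0$. Its blow-ups at $0$ converge to
$\mathcal C$, locally smoothly away from the vertex.
\item[(c)] By Chodosh, Daniels-Holgate and Schulze
\cite[Theorems 1.1--1.3]{CDS}, the two outermost flows issuing from such an $M$,
which are the $\del F_t^\pm$, are smooth for $t\in(T,T']$, for some $T'>T$. As
$t\downarrow T$, the surfaces $(t-T)^{-1/2}\del F_t^\pm$ converge locally smoothly
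to the two outermost expanders of $\mathcal C$. Since $M$ fattens instantly, these
expanders are distinct.
\end{itemize}
By (c), after decreasing $T'$, the set $\Gamma_t$ has nonempty interior for all
$t\in(T,T']$.

It remains to check the bound on the tubular radius in Definition \ref{tame}.
Suppose that it fails for $F_t=F_t^+$ or $F_t=F_t^-$. Then there are $t_i\to T$ and
$x_i\in\del F_{t_i}$ such that no subsequence of
\[
\Sigma_i:=|t_i-T|^{-1/2}(\del F_{t_i}-x_i)
\]
converges near the origin, smoothly and with multiplicity one, to an embedded
surface. By (a) and (c), we must have $|x_i|/\sqrt{|t_i-T|}\to\infty$.

Dilate the flow parabolically about $(0,T)$ by the factor $1/|x_i|$. Along a
subsequence, $x_i/|x_i|\to p$. By (b), the dilates of $M$ converge smoothly near
$p$, either to $\mathcal C$ or to a dilate of $M$. We may assume that $t_i-T$ has
a fixed sign.

If $t_i<T$, the limit flow is the tangent flow or a dilate of the original flow.
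It is smooth with multiplicity one near $p$, up to and including its final time.
By the local regularity theorem \cite{Wh}, the convergence is smooth there.

If $t_i>T$, pseudolocality \cite{INS} shows that the dilated flows remain graphs
of small gradient in a fixed neighborhood of $p$, for a fixed time. The interior
estimates of \cite{EH} then bound the curvature of $\Sigma_i$ and its derivatives
on compact sets.

In both cases a subsequence of $\Sigma_i$ converges smoothly to a single graph,
which is a contradiction. So $\Gamma$ is tame. The corollary follows from Theorem
\ref{th3} and the continuity of $u^\e(x,t)$ in $\e$. \hfill$\Box$

\end{document}
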